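\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,cite,geometry}
\begin{document}

\begin{center}{\bf Lapse poles, umbilics and exceptional caustics}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\centerline{\small Abstract}
\medskip
{\small
We classify the caustics which occur at a simple pole of the lapse action, for any analytic Hamiltonian constraint quadratic in the momenta. Those of finite multiplicity are the cusp and the umbilics $D_n$. The series $A_{n\ge4}$, previously associated with such poles, is excluded, as are $E_6$, $E_7$ and $E_8$. The type and its stability are read from the Laurent series. The conjecture that real cusps are bound to ghost sources is proved for convex quadratic constraints, which admit only folds, cusps and hyperbolic umbilics. It is false in general: we give soluble models, in every signature, with a stable $A_n$ of any order away from all ghost sources, and others with a stable $D_n$ of any order at a pole. An elliptic umbilic is found in a soluble (2+1) dimensional wave function of the universe. Finally, every singularity of finite Milnor number $\mu\ge3$ is realized as a stable caustic of four dimensional Einstein gravity with $\mu-2$ scalar fields, the least number possible. This holds both for no-boundary instantons and for Lorentzian closed universes, with one lapse and no shift. Explicit potentials are given for $E_6$, $E_7$ and $E_8$.}

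\section{Introduction}

Reparameterization invariance enters a minisuperspace path integral through the lapse $N$, whose variation gives the constraint $H=0$. When the lapse is gauge fixed to a constant and the other variables are integrated out \cite{Halliwell}, the semiclassical wave function takes the form
\begin{align}\label{psi}
\Psi(q)=\int dN\,{\cal A}(N,q)\,e^{iS(N,q)/\hbar}\,.
\end{align}
The lapse action $S$ is the classical action at fixed $N$. Its critical points are rays, and rays merge at caustics. This article concerns which caustics can arise from \eqref{psi}, and where they lie in relation to the poles of $S$.

Near a simple pole $N_p$ one has
\begin{align}\label{laurent}
S=\frac{g_{-1}(q)}{t}+R(t,q)\,,\qquad R=\sum_{k\ge0}g_k(q)\,t^k\,,\qquad t\equiv N-N_p\,.
\end{align}
The locus $g_{-1}=0$ is called a ghost source. (We shall use this term for the pole at $N=0$ as well.) Guralnik conjectured, for the Helmholtz equation, that cusps always lie on ghost sources \cite{G1}. The idea was developed with Spofford and Woolfe in \cite{G2} and carried over to quantum cosmology in \cite{G3}. There it was observed that $n+1$ critical points collide at the pole when $g_n$ is the first non-vanishing coefficient with $n\ge1$. The case $n=2$ was identified with the cusp $A_3$, and a relation between poles and the whole series $A_{n\ge3}$ was proposed. Three problems remained. No example with $n\ge3$ was known. The binding of cusps to ghost sources rested on an assumed ordering of the critical points. And no wave function of the universe with a $D_n$ or $E_n$ caustic was known; since these need two integration variables, it was suggested that the shift might supply the second.

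We shall resolve these problems. In section \ref{poles} it is shown that the pole itself supplies a second variable, and that the $n+1$ colliding critical points form the caustic $D_{n+1}$. This agrees with $A_{n+1}$ only for the cusp, because $D_3=A_3$. The full classification is given in table \ref{tab}. That the canonical umbilic integrals can be reduced to single integrals with a pole in the exponent is well known \cite{BH,DLMF}, and the same reduction is used for Landau-Ginzburg models of type $D$ \cite{DVV}. What is shown here is a converse: the Hamilton-Jacobi equation forces every caustic of finite multiplicity at a simple pole to be of this form.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|}
\hline
$m=1$, $n=1$ & no caustic\\ \hline
$m=1$, $n=2$ & cusp $A_3=D_3$\\ \hline
$m=1$, $n=3$, $\epsilon g_3<0$ & hyperbolic umbilic $D_4^+$\\ \hline
$m=1$, $n=3$, $\epsilon g_3>0$ & elliptic umbilic $D_4^-$\\ \hline
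$m=1$, $4\le n<\infty$ & $D_{n+1}$\\ \hline
$m\ge2$, or $n=\infty$ & infinite multiplicity\\ \hline
\end{tabular}
\caption{Rays at a simple pole. The rank of the Hessian of the residue is $m$, and for $m=1$ its sign is $\epsilon$. The first non-vanishing coefficient among $g_1,g_2,\dots$ is $g_n$.}\label{tab}
\end{center}
\end{table}

The binding conjecture is taken up in sections \ref{convex} and \ref{soluble}. For a convex quadratic constraint, $-\partial_N^3S$ turns out to be a sum of squares, which proves the conjecture for real rays and also forbids everything beyond $D_4^+$. This class contains both cusp models of \cite{G3}. It also contains an electron in parallel electric and magnetic fields, whose trajectories and caustics were obtained from an analysis of $\partial_NS$ by Bracher, Kramer and Delos \cite{BKD}. Without convexity the conjecture fails, and soluble point source problems contain $A_n$ and $D_n$ caustics of every order. In particular the higher cuspoids do not require the essential singularities of $S$ contemplated in \cite{G2}.

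Sections \ref{three} and \ref{four} concern cosmology. We first add two scalars to the model of Halliwell and Myers \cite{HM} and locate an elliptic umbilic in closed form. We then show that Einstein gravity with ordinary scalar fields realizes every stable caustic, of any corank. A caustic of Euclidean no-boundary solutions was studied in \cite{BKM}, and cusps in the dependence of instantons on the couplings in \cite{BD}. The nearest mathematical results concern the generic singularities of Riemannian exponential maps \cite{JM}, and the idea of adjusting a Hamiltonian system order by order along one orbit goes back to work such as \cite{KT}. In those works the metric may be varied freely. Here the supermetric and the dependence on the scale factor are dictated by Einstein's equations, and only the scalar potential is available.

\section{The lapse action, rays and a hyperbolic umbilic}\label{setup}

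Consider a constraint
\begin{align}\label{H}
H=G^{ij}(q)p_ip_j+A^i(q)p_i+U(q)
\end{align}
with real analytic coefficients, where $G$ is invertible and may have any signature. The lapse action satisfies
\begin{align}\label{HJ}
\partial_NS+H(q,\partial_qS)=0\,.
\end{align}
The graph $p=\partial_qS$ is swept out by solutions of Hamilton's equations with time $N$, and the rays are those with $H=0$. Where this family of solutions ceases to be a graph, it is described by a function $F(N,y;q)$ of auxiliary variables $y$ through
\begin{align}\label{gen}
\partial_yF=0\,,\qquad p=\partial_qF\,,\qquad H=-\partial_NF\,,
\end{align}
the equations $\partial_yF=0$ having independent differentials. The rays reaching $q$ are then the critical points of $F$ in $\lambda=(N,y)$. We call $F$ a potential function. It is unique up to changes of variables and the addition of constants and non-degenerate quadratic forms. When the constraint cuts the family transversally, the rays form a smooth Lagrangian manifold, and any generating family of that manifold serves equally well \cite{AGV,Duistermaat}.

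The type of a caustic at $q_0$ is the type of the critical point of $f(\lambda)=F(\lambda;q_0)$, which we place at $\lambda=0$. The simple types are, up to signs,
\begin{align}
&A_n:\ \lambda^{n+1}\,,\qquad D_n^\pm:\ \lambda_1\lambda_2^2\pm\lambda_1^{n-1}\,,\nonumber\\
&E_6:\ \lambda_1^3+\lambda_2^4\,,\qquad E_7:\ \lambda_1^3+\lambda_1\lambda_2^3\,,\qquad E_8:\ \lambda_1^3+\lambda_2^5\,.\label{ADE}
\end{align}
Let $\mathfrak m$ be the ideal of power series vanishing at the origin, $J$ the ideal generated by the derivatives of $f$, and ${\cal Q}=\mathbb R[[\lambda]]/J$. The multiplicity, or Milnor number, is $\mu=\dim{\cal Q}$. It is finite precisely when the critical point is isolated among complex critical points. Three standard facts will be used \cite{AGV}.
\begin{itemize}
\item[(a)] The caustic is stable if and only if $1$ and the functions $\partial F/\partial q^i$ at $q_0$ span ${\cal Q}$. Stability therefore requires at least $\mu-1$ coordinates $q^i$.
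\item[(b)] If $\mu$ is finite then $\mathfrak m^\mu\subset J$, and adding an element of $\mathfrak m^{\mu+2}$ to $f$ changes neither $J$ nor the type.
\item[(c)] Assign weights to the $\lambda_i$ so that a polynomial $f_0$ in \eqref{ADE} has weight one. If $f-f_0$ has only terms of higher weight, then $f$ has the type of $f_0$. Functions whose lowest weight parts form a monomial basis of ${\cal Q}$ for $f_0$ form a basis of ${\cal Q}$ for $f$.
\end{itemize}
At a regular point of the lapse action one may take $F=S$, so that the only caustics of finite multiplicity are the $A_n$.

The situation at a pole is illustrated by adding a dimension to the line source of \cite{G3}. Take $H=p_1^2+p_2^2+p_3^2-1$ with the source $\delta(q_1)\exp[-i(q_2^2/8+q_3^2/4)/\hbar]$. Then \eqref{psi} is exact, with ${\cal A}\propto[N(N-1)(N-2)]^{-1/2}$ and
\begin{align}\label{cow}
S=N+\frac{q_1^2}{4N}+\frac{q_2^2}{4(N-2)}+\frac{q_3^2}{4(N-1)}\,.
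\end{align}
For $q=(\sqrt2,\sqrt2,0)$ the regular part at $N_p=1$ is $R=1-t^3/(1-t^2)$. Thus $n=3$ and four critical points collide, as they would at a swallowtail. However the pole and the branch point of ${\cal A}$ are removed together by the Fresnel integral
\begin{align}\label{fresnel}
(i\epsilon t)^{-1/2}\exp\left(\frac{i\epsilon\xi^2}{4\hbar t}\right)=\frac1{\sqrt{\pi\hbar}}\int dy\,e^{i(\xi y-\epsilon ty^2)/\hbar}\,,\qquad\epsilon=\pm1\,,
\end{align}
valid for ${\rm Im}(\epsilon t)\le0$, $t\ne0$. With $\xi=q_3$ the wave function becomes a double integral with a regular exponent. At the point in question this exponent is $1-ty^2-t^3+O(t^5)$, and the caustic is a hyperbolic umbilic.

\section{Relating poles of the lapse action to $D_n$ caustics}\label{poles}

Let $S$ be any solution of \eqref{HJ} of the form \eqref{laurent}, with $g_{-1}\not\equiv0$ and $R$ real analytic near $t=0$, $q=q_0$. By a ray at the pole we mean a finite limit point of the graph $p=\partial_qS$, as $(t,q)\to(0,q_0)$, at which $H=0$. Nothing is assumed about the form of the residue, and the path integral need not be Gaussian. We shall show the following.

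{\it Rays at the pole exist only if $g_{-1}$ and $dg_{-1}$ vanish at $q_0$, and their type is then given by table \ref{tab}. For $m=1$ and $2\le n<\infty$, the caustic $D_{n+1}$ is stable if and only if the restrictions of $g_1,\dots,g_{n-1}$ to the ghost source have independent differentials at $q_0$.}

\subsection{The form of the residue}

Write $g=g_{-1}$. The order $t^{-2}$ term of \eqref{HJ} is
\begin{align}\label{res}
g=G^{ij}\,\partial_ig\,\partial_jg\,,
\end{align}
as found for the Helmholtz equation in \cite{G1,G2}. If $dg(q_0)\ne0$, the momentum $p=dg/t+\partial_qR$ diverges and there is no ray at the pole. Suppose then that $dg(q_0)=0$. Choose linear coordinates $(u,x)$ centered at $q_0$, with $m$ components $u$, in which the Hessian of $g$ at $q_0$ has an invertible $uu$ block and no other entries. Differentiating \eqref{res} along $x$ gives
\begin{align}
\partial_xg=\left(2G^{ij}\,\partial_x\partial_ig+\partial_xG^{ij}\,\partial_ig\right)\partial_jg=B_1\,\partial_ug+B_2\,\partial_xg\,,
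\end{align}
where the matrices $B_1$ and $B_2$ vanish at $q_0$. Hence $\partial_xg=(1-B_2)^{-1}B_1\partial_ug$ nearby. The critical set of $g$ is therefore the smooth codimension $m$ surface $\partial_ug=0$, and $g$ vanishes on it by \eqref{res}. Since $g\not\equiv0$, we have $m\ge1$. The Morse lemma with parameters now gives analytic coordinates $(\xi,x)$ in which
\begin{align}
g_{-1}=\frac14\sum_{a=1}^m\epsilon_a\xi_a^2\,,\qquad\epsilon_a=\pm1\,.
\end{align}

\subsection{The potential function and its critical points}

Guided by \eqref{fresnel}, define
\begin{align}\label{F}
F(t,y;q)=R(t,q)+\sum_{a=1}^m\left(\xi_ay_a-\epsilon_a\,t\,y_a^2\right).
\end{align}
The equations $\partial_yF=0$, or $\xi_a=2\epsilon_aty_a$, define a smooth manifold with coordinates $(t,y,x)$. It is embedded in the space of $(t,q,p)$ by $p=\partial_qF$, because $y_a=p_{\xi_a}-\partial R/\partial\xi_a$. For $t\ne0$, eliminating $y$ from $F$ returns $S$, so this part of the manifold is the graph of $\partial_qS$. Bounded $p$ means bounded $y$, so the part with $t=0$ consists exactly of the finite limit points of the graph. Hamilton's flow is tangent to the manifold and $H=-\partial_tF$ on it when $t\ne0$, and both statements extend to $t=0$ by continuity. Thus \eqref{F} describes the continuation of the classical solutions through the pole, and is a potential function in the sense of \eqref{gen}.

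At $q_0$ it reduces to
\begin{align}
f(t,y)=R(t,q_0)-t\sum_a\epsilon_ay_a^2\,,
\end{align}
whose critical points with $t=0$ are the solutions of
\begin{align}\label{quadric}
\sum_a\epsilon_ay_a^2=g_1(q_0)\,.
\end{align}
If $m\ge2$, no point of the complex quadric \eqref{quadric} is isolated, and the multiplicity is infinite.

Now let $m=1$. If $g_1\ne0$, the two solutions of \eqref{quadric} have Hessian determinant $-4y^2\ne0$ and there is no caustic. These are the spurious collisions of \cite{G3}, in which two distinct rays share a value of $N$. If $g_1=0$, the only solution is $y=0$. When $R(t,q_0)$ is constant, the whole line $y=0$ is critical. Otherwise $R=g_0+g_nt^nh(t)$ with $n\ge2$ and $h(0)=1$, and the regular change of variables $\tilde t=th^{1/n}$, $\tilde y=yh^{-1/(2n)}$ gives
\begin{align}
f=g_0-\epsilon\,\tilde t\,\tilde y^2+g_n\tilde t^{\,n}\,.
\end{align}
This is $D_{n+1}$. For odd $n$ the real form is $D^+_{n+1}$ if $\epsilon g_n<0$ and $D^-_{n+1}$ otherwise. For $n=2$, completing the square in $\tilde t$ leaves $-\tilde y^4/(4g_2)$, the cusp. This establishes table \ref{tab}.

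The ideal $J$ is generated by $ty$ and $\epsilon y^2-\partial_tR$. It contains $t^n$, and a basis of ${\cal Q}$ is $1,t,\dots,t^{n-1},y$. In ${\cal Q}$,
\begin{align}
\frac{\partial F}{\partial\xi}=y+\sum_{k<n}\frac{\partial g_k}{\partial\xi}\,t^k\,,\qquad
\frac{\partial F}{\partial x^j}=\sum_{k<n}\frac{\partial g_k}{\partial x^j}\,t^k\,.
\end{align}
Together with $1$, these span ${\cal Q}$ exactly when the matrix $\partial g_k/\partial x^j$, $1\le k\le n-1$, has rank $n-1$. By (a), this is the stated criterion.

Counting critical points cannot distinguish $D_{n+1}$ from $A_{n+1}$, since both have $\mu=n+1$, but the size of the wave function does. Rescaling the variables in the canonical integrals shows that the enhancement over an ordinary ray is $\hbar^{-(n-1)/(2n)}$ for $D_{n+1}$ and $\hbar^{-n/(2n+4)}$ for $A_{n+1}$. The former is larger for every $n\ge3$.

\subsection{Poles of higher order}\label{higher}

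If $G$ is definite, the restriction to simple poles loses nothing. Suppose that $S$ has a pole of order $r\ge2$ at a real $N_p$, and that $\partial_qS$ has a pole of order $r'$. By definiteness $H$ has a pole of order exactly $2r'$, so \eqref{HJ} requires
\begin{align}
2r'=r+1\,,\qquad G^{ij}\,\partial_ig_{-r'}\,\partial_jg_{-r'}=r\,g_{-r}\,.
\end{align}
Since $r'<r$, the coefficient $g_{-r}$ is a non-zero constant. Then $dg_{-r'}$ vanishes nowhere, the momentum diverges, and there are no rays at the pole.

For indefinite $G$ the restriction is needed. With $H=p_1p_2-1$, the potential function
\begin{align}
F=q_1y_1+q_2y_2-t(y_1y_2-1)-(y_1-1)^{n+1}
\end{align}
gives the solution $S=t+q_1q_2/t-(q_2/t-1)^{n+1}$ of \eqref{HJ}, and has an $A_n$ critical point at $q=0$, $t=0$, $y=(1,1)$.

\section{Convexity and the binding of cusps to ghost sources}\label{convex}

Let $H$ now be a quadratic polynomial in $(q,p)$, with $G$ positive definite and with positive semi-definite Hessian $K$ on phase space. This allows any combination of free directions, oscillators and uniform electric and magnetic fields. The overall sign of $H$ is immaterial, since it can be absorbed in $N$. Let the source be a point, or an affine subspace carrying a real quadratic phase.

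{\it For these models, every real caustic of finite multiplicity is a fold at a regular point of $S$, or a cusp or hyperbolic umbilic at a pole. In particular all real cusps lie on ghost sources.}

The initial data form an affine Lagrangian plane $L_0$, which the flow carries into affine planes $L_N$. Since $G>0$, the focal times at which $L_N$ is not a graph over $q$ are isolated (see \cite{Horie} for the propagator at such times). The lapse action is quadratic in $q$ and meromorphic in $N$, and its real poles are the focal times. By section \ref{higher}, those which carry rays are simple.

Fix $q$, and let a dot denote $\partial_N$. Put $p=\partial_qS$, $M=\partial_q^2S$ and $v=\partial_pH$, and introduce the phase space vectors
\begin{align}
\alpha=(0,\dot p)\,,\qquad\beta=(v,Mv)\,.
\end{align}
The second is tangent to $L_N$. Differentiating \eqref{HJ} once and twice in $q$, and using $\partial_q^3S=0$, gives
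\begin{align}\label{pdot}
\dot p=-\partial_qH-Mv\,,\qquad v\cdot\dot Mv=-K(\beta,\beta)\,.
\end{align}
The first equation says that $w\equiv\alpha+\beta$ is the Hamiltonian vector $(\partial_pH,-\partial_qH)$. Differentiating it in $N$ and using the second gives $v\cdot\ddot p=K(\beta,\beta)-K(\alpha,\beta)$. Moreover $\dot S=-H$ implies $\ddot S=-v\cdot\dot p$, while $\dot v\cdot\dot p=K(\alpha,\alpha)$. Therefore
\begin{align}\label{sos}
\partial_N^3S&=-K(\alpha,\alpha)+K(\alpha,\beta)-K(\beta,\beta)\nonumber\\
&=-\tfrac14K(w,w)-\tfrac34K(w-2\alpha,w-2\alpha)\ \le\ 0\,.
\end{align}
If $g_{-1}$ and $dg_{-1}$ vanish at $q$ for some pole, then $S$ and $p$ at this $q$ are analytic through the pole, and so are $\alpha$ and $w$. Both \eqref{sos} and the tangency of $\beta=w-\alpha$ to $L_N$ then hold at the pole by continuity.

Suppose that equality holds in \eqref{sos} at some $N_0$, and let $z=(q,p(N_0))$. Since $K\ge0$, we have $Kw=0$ and $K\alpha=0$ there. The second condition gives $\alpha=0$ because $G>0$, so that $w=\beta$ is tangent to $L_{N_0}$. The first says that $w$ is fixed by the linearized flow, and that the trajectory through $z$ is the straight line $z+(N-N_0)w$. Each plane $L_N$ thus contains this point and the direction $w$, and hence contains $z$. It follows that $p$ and $\dot S=-H(z)$ are independent of $N$. We conclude that, for each $q$, either $S$ is linear in $N$ or the inequality \eqref{sos} is strict wherever it applies.

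If $S$ is linear in $N$ and has a critical point, it is constant and the multiplicity is infinite. Otherwise a degenerate critical point away from the poles has $\partial_N^3S\ne0$, and is a fold. A caustic of finite multiplicity at a pole has $m=1$, $g_1=0$ and $g_3<0$, and \eqref{res} gives $\epsilon=+1$. By table \ref{tab} it is a cusp if $g_2\ne0$ and a hyperbolic umbilic if $g_2=0$, as claimed. The example \eqref{cow} shows that the umbilic occurs.

By Rolle's theorem, a non-constant $S$ has at most two real critical points between adjacent poles. This is the property sought in \cite{G3} from the Riemann-Hurwitz formula. The present derivation also covers infinitely many poles, and the cubic growth of $S$ produced by a linear potential.

\section{Soluble models with $A_n$ and $D_n$ caustics of every order}\label{soluble}

A rational lapse action with a simple pole at infinity does not suffice to bind cusps. Take $H=\sum_j\epsilon_jp_j^2-1$ with a source of the kind used in \eqref{cow}, so that $S=N+\sum_j\epsilon_jq_j^2/[4(N-b_j)]$. For the Lorentzian signature $(+,-,+)$, with $b=(0,1,2)$ and $q=(9\sqrt2,8,\sqrt2)$,
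\begin{align}
S=N+\frac{81}{2N}-\frac{16}{N-1}+\frac1{2(N-2)}=9+\frac{(N-3)^4}{N(N-1)(N-2)}\,.
\end{align}
There is a cusp at $N=3$, although no residue vanishes. It is stable, since the three functions $1/(N-b_j)$ span the power series in $N-3$ modulo $(N-3)^3$. The Riemann-Hurwitz count of \cite{G3} holds here, but the assumed ordering of the critical points does not.

Much more is true, even for a point source and a definite kinetic term.

{\it For every $n\ge2$ and any signature, there is a quadratic constraint in $n$ dimensions whose point source Green's function has a stable $A_n$ caustic lying on no ghost source. In $n+1$ dimensions there is one with a stable $D_{n+2}$ caustic at a simple pole, of either real form when there are two.}

Consider the inverted oscillators
\begin{align}\label{inv}
H&=\frac12\sum_{j=1}^n\epsilon_j\left(p_j^2-j^2q_j^2\right)-E\,,\qquad E=\pm2^{-n}\,,\nonumber\\
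S&=EN+\sum_{j=1}^n\epsilon_j\,j\,\frac{(q_j^2+q_j'^2)\cosh jN-2q_jq_j'}{2\sinh jN}\,,
\end{align}
with the source at $q'$. For a large number $N_*$, set
\begin{align}
N=N_*+t\,,\qquad\delta=e^{-N_*}\,,\qquad q_j'=e^{jN_*/2}\,,\qquad q_j=\frac{\epsilon_ju_j}{2j^2}\,q_j'\,.
\end{align}
In the coordinates $u_j$ one finds
\begin{align}
\partial_NS=E+\sum_{j=1}^n\frac{u_je^{-jt}\left(1+\delta^{2j}e^{-2jt}\right)-\epsilon_j\left(2j^2+\frac{u_j^2}{2j^2}\right)\delta^je^{-2jt}}{\left(1-\delta^{2j}e^{-2jt}\right)^2}\,,
\end{align}
which is analytic at $\delta=0$. For $\delta=0$ and $u_j=(-1)^j\binom njE$ it equals $E(1-e^{-t})^n$. At $\delta=0$ the Jacobian of $\partial_NS,\dots,\partial_N^nS$ at $t=0$ with respect to $u$ is the Vandermonde matrix $(-j)^k$, $0\le k<n$, which is invertible. By the implicit function theorem, for every sufficiently large $N_*$ there is a nearby real $u$ at which these $n$ derivatives vanish and have independent differentials, while $\partial_N^{n+1}S$ is close to $n!\,E$. This is a stable $A_n$ caustic.

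The poles of \eqref{inv} lie on the imaginary axis. Each residue is a sum of terms $\frac12\epsilon_j(q_j\mp q_j')^2$ over some set of $j$. Since $|u_j|<1$, the term with the largest $j$ dominates at large $N_*$, and no residue vanishes. When all $\epsilon_j=1$ and $E>0$, the model is a Helmholtz equation with squared index of refraction $2E+\sum_jj^2q_j^2$. The case $n=3$ then disproves the conjecture of \cite{G1} in its original setting.

To obtain umbilics, add to $H$ an ordinary oscillator $\frac12\epsilon(p_0^2+\Omega^2q_0^2)$ with $\Omega=\pi/N_*$ and $q_0'=0$. This adds $\frac12\epsilon\Omega q_0^2\cot\Omega N$ to $S$, and produces a simple pole at $N_*$ with ghost source $q_0=0$. On the ghost source the $g_k$ are the Taylor coefficients of \eqref{inv}. Thus $g_1,\dots,g_n$ vanish with independent differentials, and $g_{n+1}$ has the sign of $E$. By section \ref{poles} the caustic is a stable $D_{n+2}$, whose real form is selected by the sign of $\epsilon E$. All the rays in this section are real and have positive lapse.

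\section{An elliptic umbilic in the wave function of the universe}\label{three}

The Euclidean (2+1) dimensional model of \cite{HM} has the action $\frac12\int_0^1d\tau\,[-\dot a^2/N-N(1-a^2)]$, in units where the cosmological term has coefficient one. We couple it to two scalar fields with positive kinetic terms, valued in the hyperbolic plane $\nu_0^2-\nu_1^2-\nu_2^2=1$, and replace the cosmological constant by the potential $\nu_0^2-16\nu_2^2$. As in the models of \cite{GHM}, the supermetric is flat. In the variables $X_i=a\nu_i$,
\begin{align}
I=\frac12\int_0^1d\tau\left[\frac{-\dot X_0^2+\dot X_1^2+\dot X_2^2}{N}-N\left(1-X_0^2+16X_2^2\right)\right].
\end{align}
Following the treatment of $a$ in \cite{HM}, the $X_i$ are integrated without restriction. The Hartle-Hawking condition \cite{HH} is $X(0)=0$, and gives
\begin{align}
\Psi&\propto\int\frac{dN\,e^{-S}}{\sqrt{N\sin N\sin4N}}\,,\nonumber\\
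S&=\frac12\left(-N-X_0^2\cot N+\frac{X_1^2}{N}+4X_2^2\cot4N\right).
\end{align}
This $S$ solves an equation of the form \eqref{HJ}. The pole at $N=\pi/4$ has residue $X_2^2/2$, so that $m=1$ and $\epsilon=+1$. On the ghost source $X_2=0$,
\begin{align}
g_1=-\frac12+X_0^2-\frac{8X_1^2}{\pi^2}\,,\qquad g_2=-X_0^2+\frac{32X_1^2}{\pi^3}\,,\qquad g_3=\frac{4X_0^2}3-\frac{128X_1^2}{\pi^4}\,.
\end{align}
The hyperbola $g_1=0$ is a line of cusps, interrupted where $g_2$ also vanishes. This happens at
\begin{align}
X_0^2=\frac2{4-\pi}\,,\qquad X_1^2=\frac{\pi^3}{16(4-\pi)}\,,\qquad\text{where}\quad g_3=\frac{8(\pi-3)}{3\pi(4-\pi)}>0\,.
\end{align}
The Jacobian of $(g_1,g_2)$ with respect to $(X_0^2,X_1^2)$ is $8(4-\pi)/\pi^3\ne0$. The caustic is therefore a stable elliptic umbilic.

The instanton at which the four saddles merge is
\begin{align}
X(\theta)=\frac{1}{\sqrt{4-\pi}}\left(2\sin\theta,\ \sqrt\pi\,\theta,\ 0\right),\qquad0\le\theta\le\pi/4\,.
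\end{align}
The ratio $X_1^2/X_0^2$ increases with $\theta$ to the final value $\pi^3/32<1$. Hence $a^2=X_0^2-X_1^2$ is positive for $\theta>0$. Since also $da/d\theta=1$ at $\theta=0$, the geometry is a smooth three-ball.

\section{Arbitrary caustics in four dimensional cosmology}\label{four}

An $E_n$ caustic can lie neither at a regular point of $S$ nor at a simple pole. It can nevertheless occur with a single lapse. If the fixed lapse problem has several zero modes which are lifted by interactions, their amplitudes remain as variables of the potential function.

Consider Einstein gravity with $k$ minimally coupled canonical scalars, and the metric $ds^2=\sigma d\theta^2+a^2d\Omega_3^2$ with $\theta=N\tau$. The signature is Euclidean for $\sigma=1$ and Lorentzian for $\sigma=-1$. In reduced Planck units, and dropping the volume of the three-sphere, the action is
\begin{align}\label{frw}
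I=\int_0^Nd\theta\left[-3aa'^2+\tfrac12a^3|\phi'|^2-\sigma\left(3a-a^3V(\phi)\right)\right].
\end{align}
The momenta are $p_a=-6aa'$ and $p_\phi=a^3\phi'$, and the rays satisfy
\begin{align}
&(a^3\phi')'=\sigma a^3\nabla V\,,\qquad a''=-\frac a3\left(|\phi'|^2+\sigma V\right),\label{eom}\\
&H=-\frac{p_a^2}{12a}+\frac{|p_\phi|^2}{2a^3}+\sigma\left(3a-a^3V\right)=0\,.\label{con}
\end{align}
For $\sigma=1$ we take the no-boundary instantons, with $a=0$, $a'=1$, $\phi=v$ and $\phi'=0$ at $\theta=0$. For $\sigma=-1$ we take the expanding universes which leave a fixed point of superspace. Shifting the origin of $\theta$, these have $a=\cosh\theta_0$, $\phi=0$ and $\phi'=v$ at some $\theta_0>0$. In both cases the rays are labeled by $v\in\mathbb R^k$.

{\it Let $P(y_1,\dots,y_c)$ be a real polynomial with no terms of degree below three, and with finite Milnor number $\mu\ge3$ at the origin. For either $\sigma$, there is a positive polynomial potential $V$ of $k=\mu-2$ fields for which these rays have a stable caustic of type $P$.}

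By (b) and the splitting of non-degenerate directions, this covers every stable caustic beyond the fold. By (a), fewer fields are impossible, since superspace has dimension $k+1$. The proof occupies the next two subsections.

\subsection{From the scalar potential to the potential function}

Split the fields as $\phi=(x,z)$, with $c$ components $x$, and take
\begin{align}\label{V}
V=3-5\sigma|x|^2+W(x,z)\,,
\end{align}
where the polynomial $W$ has no terms of degree below three.

The rays depend analytically on $v$ and on the coefficients of $W$. This needs comment only at the Euclidean origin. Writing $a=\theta b$ and $\eta=\phi'$, equations \eqref{eom} and the initial conditions become
\begin{align}
b(\theta)&=1-\frac{\theta^2}3\int_0^1ds\,s(1-s)\left[b\,(|\eta|^2+V)\right](s\theta)\,,\nonumber\\
\eta(\theta)&=\frac\theta{b(\theta)^3}\int_0^1ds\,s^3\left[b^3\nabla V\right](s\theta)\,,\qquad
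\phi(\theta)=v+\theta\int_0^1ds\,\eta(s\theta)\,.
\end{align}
On a small complex disk in $\theta$, the right hand sides define a contraction of a ball about $(b,\eta,\phi)=(1,0,v)$ in the supremum norm, uniformly for bounded complex values of the parameters. The fixed point is therefore analytic. The constraint holds because $aH$ is conserved by \eqref{eom} and vanishes at the origin.

The ray $v=0$ is independent of $W$. It has $\phi=0$, with scale factor $\bar a=\sin\theta$ or $\bar a=\cosh\theta$. Nearby rays are
\begin{align}\label{lin}
a=\bar a+O(v^2)\,,\qquad x=\psi(\theta)v_x+O(v^2)\,,\qquad z=\chi(\theta)v_z+O(v^2)\,,
\end{align}
where $(\bar a^3\psi')'+10\bar a^3\psi=0$ and $(\bar a^3\chi')'=0$. In the Euclidean case
\begin{align}
\psi=5\cos^2\theta-1\,,\qquad\chi=1\,,
\end{align}
after rescaling $v_x$ by $\psi(0)=4$, and $\psi$ first vanishes at $\cos\theta_1=1/\sqrt5$. In the Lorentzian case $\psi$ and $\chi$ start from zero with unit slope, and $\chi$ is increasing. The function $\bar a^{3/2}\psi$ obeys an oscillator equation with squared frequency $\frac{17}2-\frac34\tanh^2\theta>7$, so $\psi$ has a first zero $\theta_1>\theta_0$ by Sturm comparison. In both cases $\psi$ and $\chi$ are positive between the initial time and $\theta_1$, and $\bar a'$, $\psi'$ and $\chi$ are non-zero at $\theta_1$. The caustic will lie at $a=a_1\equiv\bar a(\theta_1)$, $\phi=0$.

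Let $y=p_x$ at the end of the ray. By \eqref{lin}, the map $(\theta,v_x,v_z)\mapsto(a,y,z)$ has a diagonal differential at $(\theta_1,0,0)$, with non-zero entries $\bar a'$, $\bar a^3\psi'$ and $\chi$. Thus $(a,y,z)$ are local coordinates on the manifold of rays. The on-shell action obeys $dI=p_a\,da+p_\phi\cdot d\phi$, with no contribution from the initial point. The function $\Phi(a,y,z)=I-x\cdot y$ therefore satisfies
\begin{align}\label{dPhi}
d\Phi=p_a\,da-x\cdot dy+p_z\cdot dz\,,
\end{align}
and a potential function for the rays is
\begin{align}
F(y;a,x,z)=\Phi(a,y,z)+x\cdot y\,.
\end{align}

Let $\rho=|(y,z)|$. A ray which ends at $a=a_1$ does so at $\theta=\theta_1+O(\rho^2)$, and along it
\begin{align}\label{linray}
x(\theta)=\frac{\psi(\theta)}{a_1^3\psi'(\theta_1)}\,y+O(\rho^2)\,,\qquad z(\theta)=\frac{\chi(\theta)}{\chi(\theta_1)}\,z+O(\rho^2)\,.
\end{align}
Since $\psi(\theta_1)=0$, equation \eqref{dPhi} shows that $\Phi(a_1,y,z)$ is, through second order, a constant plus a multiple of $|z|^2$.

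Because the action is stationary, the change in $\Phi$ at fixed $(a,y,z)$ under a variation of the scalar potential is
\begin{align}\label{vary}
\delta\Phi=\sigma\int d\theta\,a^3\,\delta W(\phi)\,,
\end{align}
integrated along the ray. Replace $W$ by $W+s\,x^\alpha z^\beta$, where $\alpha$ and $\beta$ are multi-indices of total degree $d\ge3$. Inserting \eqref{linray} in \eqref{vary} gives, for every $s$ and every $W$,
\begin{align}\label{tri}
&\partial_s\Phi(a_1,y,z)=C_{\alpha\beta}\,y^\alpha z^\beta+O(\rho^{d+1})\,,\nonumber\\
&C_{\alpha\beta}=\frac{\sigma\int d\theta\,\bar a^3\,\psi^{|\alpha|}\chi^{|\beta|}}{[a_1^3\psi'(\theta_1)]^{|\alpha|}\,\chi(\theta_1)^{|\beta|}}\ne0\,.
\end{align}
The constant is non-zero because the integrand is positive. Integrating in $s$, we see that a monomial of degree $d$ in $W$ shifts the corresponding Taylor coefficient of $\Phi(a_1,y,z)$ by any desired amount, and changes no other coefficient of degree $\le d$. Choosing the terms of $W$ in order of increasing degree, {\it the Taylor coefficients of $\Phi(a_1,y,z)$ of degrees $3$ through $r$ can be prescribed arbitrarily}, for any $r$.

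\subsection{Stability with the least number of fields}

Let $J$ and ${\cal Q}$ be those of $P$, so that $J\subset\mathfrak m^2$. Modulo $\mathfrak m^3$, the ideal $J$ is spanned by the $c$ derivatives of the cubic part of $P$. These span a proper subspace of the quadratic forms. For $c\ge2$ this is because $c<c(c+1)/2$, and for $c=1$ it is because the cubic part vanishes when $\mu\ge3$. A proper subspace omits some positive definite form, so after a linear change of variables in $P$ we may assume
\begin{align}
|y|^2\notin J+\mathfrak m^3\,.
\end{align}
The space $\mathfrak m^2/J$ has dimension $\mu-1-c$. Choose a linear functional on it which annihilates $\mathfrak m^3$ but not $|y|^2$, and let the polynomials $e_1,\dots,e_l\in\mathfrak m^2$ be a basis of its kernel. Then $l=\mu-2-c$, and
\begin{align}\label{basis}
1\,,\quad y_1,\dots,y_c\,,\quad|y|^2+O(|y|^3)\,,\quad e_1,\dots,e_l
\end{align}
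is a basis of ${\cal Q}$, whatever the $O(|y|^3)$ terms may be.

Take $l$ fields $z$, so that $k=\mu-2$. With $r=\mu+1$, choose $W$ of degree at most $r$ such that
\begin{align}
\Phi(a_1,y,z)={\rm const}+{\rm const}\,|z|^2+P(y)+\sum_jz_je_j(y)+O(\rho^{r+1})\,.
\end{align}
By (b), the caustic at $a=a_1$, $\phi=0$ has type $P$ and the same ideal $J$. There $\partial F/\partial x_i=y_i$, and $\partial F/\partial z_j=e_j$ modulo $J$. The remaining derivative is $\partial F/\partial a=p_a(a_1,y,0)$, which is fixed by the constraint. On the ray labeled by $(a_1,y,0)$ the final values of $x$ and $p_z$ are $O(|y|^2)$, so \eqref{con} gives
\begin{align}
p_a^2=\bar p_a^{\,2}+\frac{6|y|^2}{a_1^2}+O(|y|^4)\,,\qquad\bar p_a=-6a_1\bar a'(\theta_1)\ne0\,.
\end{align}
Thus $p_a-\bar p_a$ is a non-zero multiple of $|y|^2+O(|y|^4)$. The derivatives of $F$ together with $1$ span the basis \eqref{basis}, and the caustic is stable.

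Finally, add $C|\phi|^{2r}$ to $V$. By \eqref{tri} this does not affect the Taylor coefficients used above. Since $V$ is positive near the origin, a large enough $C$ makes it positive everywhere. This completes the proof.

\subsection{Explicit potentials for $E_6$, $E_7$ and $E_8$}

For the no-boundary instantons, $V=3-5(x_1^2+x_2^2)+W$ gives a stable exceptional caustic at $a=2/\sqrt5$, $\phi=0$ with the choices
\begin{align}\label{EW}
E_6:\quad W&=x_1^3+z_1x_1x_2+z_2x_1x_2^2\,,\nonumber\\
E_7:\quad W&=x_1^3+x_1x_2^3+\gamma_*x_2^4+z_1x_1x_2+z_2x_2^3+z_3x_2^4\,,\nonumber\\
E_8:\quad W&=x_1^3+x_2^5+\gamma_*x_2^4+z_1x_1x_2+z_2x_1x_2^2+z_3x_2^3+z_4x_1x_2^3\,,
\end{align}
where
\begin{align}\label{gstar}
\gamma_*=-\frac5{18}\,\frac{125\sqrt5+293}{25\sqrt5-3}\,.
\end{align}
Terms of degree six or more may be added to make $V$ positive. Gravitational backreaction generates a term $y_2^4$ in $f(y)=\Phi(a_1,y,0)$. This term completes the $E_6$ singularity, and is cancelled by $\gamma_*$ in the other two cases.

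To compute it, take $W=\gamma x_2^4$ and keep only the field $x=x_2$. Eliminating the lapse from \eqref{frw} gives the reparameterization invariant action
\begin{align}
I=-6\int d\theta\,a\sqrt{\left(a'^2-a^2x'^2/6\right)\left(1-a^2V/3\right)}\,.
\end{align}
Use the parameter $\vartheta$ defined by $a=\sin\vartheta$, with a dot for $d/d\vartheta$. Expanding the square root,
\begin{align}
I={\rm const}&+\int_0^{\theta_1}d\vartheta\,a^3\left(\tfrac12\dot x^2-5x^2\right)\nonumber\\
&+\int_0^{\theta_1}d\vartheta\left[\gamma a^3x^4+\frac{a^5\left(\frac12\dot x^2+5x^2\right)^2}{12\cos^2\vartheta}\right]+O(x^6)\,.
\end{align}
The ray is $x=b\psi+\zeta$, with $b=y_2/[a_1^3\psi'(\theta_1)]$ and $\zeta=O(b^3)$. After an integration by parts the quadratic action equals $y_2\zeta(\theta_1)+O(b^6)$, which cancels against $-x\cdot y$ in $\Phi$. With $u=\cos\vartheta$ one has $\frac12\dot\psi^2+5\psi^2=5(15u^4+1)$. Hence
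\begin{align}
f&={\rm const}+\left(\gamma\kappa_1+\tfrac{25}{12}\kappa_2\right)b^4+O(b^6)\,,\nonumber\\
\kappa_1&=\int_{1/\sqrt5}^1du\,(1-u^2)(5u^2-1)^4=\frac{256}{1925}\left(25-\frac3{\sqrt5}\right),\nonumber\\
\kappa_2&=\int_{1/\sqrt5}^1\frac{du}{u^2}\,(1-u^2)^2(15u^4+1)^2=\frac{512}{28875}\left(125+\frac{293}{\sqrt5}\right).
\end{align}
The coefficient of $y_2^4$ vanishes only for $\gamma=\gamma_*$.

Now build up \eqref{EW} in stages, using \eqref{vary} and \eqref{tri}. For $W=\gamma x_2^4$, the function $f$ is even in $y_1$ and in $y_2$, and its non-constant part starts at fourth order. Next turn on $x_1^3+z_1x_1x_2$. The subspace $x_1=z=0$ remains invariant, so $x_1(\theta)$ and $z_1(\theta)$ vanish on the rays labeled by $y_1=z=0$. The change in $f$ is therefore divisible by $y_1^2$, and its cubic part is a non-zero multiple of $y_1^3$. Then turn on $x_1x_2^3$ or $x_2^5$, which adds the corresponding monomial in $y$ and terms of higher degree. The remaining couplings are $z_je_j(x)$ with monomials $e_j$ of degree at least three. By \eqref{eom}, such a $z_j(\theta)$ is $O(|y|^3)$ on rays ending at $z=0$, so these couplings change $f$ only from sixth order.

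Give $y_1$ the weight $1/3$, and $y_2$ the weight $1/4$, $2/9$ or $1/5$ respectively. Monomials of degree at least four which are divisible by $y_1^2$ have weight greater than one. So do all monomials of degree at least five, except for $y_2^5$ in the last case. Up to a constant and a rescaling of the $y_i$, it follows that $f$ is $y_1^3+y_2^4$, $y_1^3+y_1y_2^3$ or $y_1^3+y_2^5$, plus terms of higher weight. By (c) the types are $E_6$, $E_7$ and $E_8$.

For stability, note that $\partial F/\partial z_j=\int d\theta\,a^3e_j(x)$ is a non-zero multiple of $e_j(y)$ plus terms of higher degree. These terms also have higher weight, since $e_j$ contains $y_1$ at most once and $y_1$ weighs less than $y_2^2$. The lowest weight part of $p_a-\bar p_a$ is a multiple of $y_2^2$. In each case $1,y_1,y_2,y_2^2$ and the $e_j$ form a monomial basis of ${\cal Q}$ for the normal form, so (a) and (c) give stability.

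\section{Summary and Discussion}

A simple pole of the lapse action is what remains of a Gaussian integration over momenta transverse to the ghost source. Restoring that integration gives a regular potential function, for any constraint quadratic in the momenta. The caustics of finite multiplicity at the pole are $D_{n+1}$, where $g_n$ is the first non-vanishing Laurent coefficient of positive order. The cusps found on ghost sources in \cite{G1,G2,G3} are thus the first members of the $D$ series, and every later member occurs stably in a soluble model. The higher $A_n$ never occur at a simple pole, although each occurs at regular points.

The binding of cusps to ghost sources in the previously known soluble examples is a consequence of convexity, through the identity \eqref{sos}. It can be undone either by an indefinite kinetic term or by an inverted potential. Both are common in gravity.

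Vanishing shift places no restriction on the stable caustics of quantum cosmology. Each one beyond the fold is formed by no-boundary instantons, and by real closed universes, in a superspace of the smallest dimension which stability allows. The scale factor always provides one of the unfolding directions. The potentials were constructed for the purpose, but stability means that the caustics survive small changes in them.

These results concern the classical rays, which determine the local form of the semiclassical wave function. In the Euclidean examples the diffraction catastrophes appear in analytically continued form, as in \cite{G3}, and whether the instantons contribute depends on a choice of contour which we have not addressed. It would also be interesting to know how the entanglement described in \cite{G3} depends on the corank, for which the models of section \ref{soluble} provide exact wave functions.

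\end{document}
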